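\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\com}{\mathscr{C}om}
\newcommand{\lie}{\mathscr{L}ie}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\LMT}{\mathrm{LMT}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

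\begin{document}

\title[Compatible operads by matrices]{Compatible operads by matrices of
relations and their Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Guo and Zhang showed that Koszul duality exchanges the linear and total
compatibilities of a unary binary quadratic operad. This paper gives a short
proof which treats generators of all arities at once. A quadratic expression in
colored operations is a matrix of uncolored ones, and annihilating the totally
compatible relations just says that a matrix is symmetric with entries in the
dual relation space. We determine exactly when a support restriction in their
definition of total compatibility is harmless. The same description gives the
Manin product formulas, and the duality of matching compatibilities under a
uniformity hypothesis which cannot be dropped.
\end{abstract}

\makeatletter
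\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{18M70, 16S37}
\keywords{Operad; linear compatibility; total compatibility; matching
compatibility; Koszul duality; Manin product}

\maketitle
\tableofcontents

\section{Introduction}

This paper writes the relations of a compatible operad as matrices, in order to
give a direct proof of the Koszul duality between linear compatibility and total
compatibility. The proof uses only the definitions and the nondegeneracy of the
Koszul pairing.

\subsection{Compatible structures and their duality}

Several structures of the same kind on a vector space are {\bf linearly
compatible} when all their linear combinations are again of that kind. For Lie
brackets, the condition goes back to the work of Magri~\cite{Mag} on integrable
Hamiltonian equations. Dotsenko and Khoroshkin~\cite{DK1} studied the operad of
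two such brackets together with its Koszul dual. The dual governs two commutative
products that can be interchanged freely, a condition now called {\bf total
compatibility}. For any finite number of brackets, they described the dual by
means of a polynomial algebra~\cite{DK2}.

Strohmayer~\cite{St} defined both compatibilities for two copies of a binary
quadratic operad, stated their duality, and expressed them as Manin products. His
proof of the duality appeals to a direct calculation which is not written out.
Gao, Guo and Zhang allowed a finite set $\Omega$ of copies and unary as well as
binary generators, first for nonsymmetric operads~\cite{GGZ1} and then for
symmetric ones~\cite{GGZ}. Their result~\cite[Theorem~3.2]{GGZ} reads
\begin{equation}\label{eq:main}
(\cP^{\LC}_\Omega)^!=(\cP^!)^{\TC}_\Omega,\qquad
(\cP^{\TC}_\Omega)^!=(\cP^!)^{\LC}_\Omega.
\end{equation}
Its proof expands the relations in coordinates, separately in arities $1$, $2$
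and $3$. It then gives the orthogonal complement of the linearly compatible
relations in arity $1$, leaving the other two arities to analogy.

\subsection{A matrix approach}

\subsubsection{The idea of the proof}
A tree with two vertices has a root vertex and an upper vertex, whatever its
arity. Their two colors can serve as a row index and a column index. The linearly
compatible relations then form the space of symmetric matrices with entries in
the relation space. We start from the totally compatible relations, which are of
two kinds. Annihilating the first kind puts the entries of a matrix in the dual
relation space, and annihilating the second makes it symmetric. No coordinates or
case distinctions are needed, and the restriction on arities disappears.

The linear algebra is classical. It is the exchange of sums and intersections
behind Manin's duality of black and white products~\cite{Man}, carried over to
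operads in~\cite{GK,Val}. For unary generators, Eq.~\eqref{eq:main} amounts to
Manin's duality with a polynomial or exterior algebra as one factor. Treating the
colors as a basis of a vector space is also familiar from~\cite{DK1,Dot}. Our
contribution is to apply these ideas directly to the relations of~\cite{GGZ}.

\subsubsection{The scope of the statements}
Total compatibility allows the two colors of a quadratic monomial to be
exchanged. In~\cite{St} this is imposed on every monomial. The proof
of~\cite[Theorem~3.2]{GGZ} does the same, and the theorem is presented there as
extending Strohmayer's. We follow this convention. The definition printed
in~\cite[\S2.4]{GGZ}, however, imposes the exchange only on monomials that occur
in a relation. We settle that reading as well: each identity in
Eq.~\eqref{eq:main} then holds exactly when the restriction makes no difference,
and it can fail. Thus we obtain every valid case under either reading.

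\subsection{Outline of the paper}
Section~\ref{sec:comp} recalls the Koszul pairing and puts the compatibilities in
matrix form. In Section~\ref{sec:dual}, we prove Eq.~\eqref{eq:main}
(Theorem~\ref{thm:main}) and treat the restricted definition
(Proposition~\ref{prop:supp}). The rest of that section concerns the companion
results of~\cite[\S3]{GGZ} and is not needed for the theorem. We prove the duality
of uniform matching compatibilities (Proposition~\ref{prop:match}), show that it
fails for general ones (Example~\ref{ex:fail}), and recover the Manin product
formulas (Corollary~\ref{cor:manin}).

\smallskip
{\bf Notations.}
The ground field $\bfk$ has characteristic zero, and $\Omega$ is a nonempty
finite set whose elements are called colors. All $\mathbb S$-modules vanish in
arity $0$ and are finite-dimensional in each arity. Spans, pairings and
annihilators are taken arity by arity. We write $[n]=\{1,\dots,n\}$.

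\section{Compatibilities of quadratic operads}\label{sec:comp}

This section contains the definitions, together with their translation into
matrices.

\subsection{Quadratic operads}
Let $\cT(M)$ be the free operad on an $\mathbb S$-module $M$, and let
$E:=\cT(M)^{(2)}$ be the part spanned by trees with two vertices. Such a tree,
with leaves $[n]$, is determined by the nonempty set $I$ of leaves attached to its
upper vertex. Ordering the inputs of each vertex by the least leaf above them, we
have
\begin{equation}\label{eq:E}
E(n)=\bigoplus_{\emptyset\ne I\subseteq[n]}M(n-|I|+1)\otimes M(|I|).
\end{equation}
This space is finite-dimensional. Write $t_I(x,y)$ for the tree with $x$ at the
root vertex and $y$ at the upper vertex. It is a {\bf monomial} if $x$ and $y$
belong to a fixed basis $X$ of $M$. The {\bf support} of an element of $E$ is the
set of monomials occurring in it.

A {\bf quadratic operad} is a quotient $\cP=\cT(M)/\langle R\rangle$, where $R$ is
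an $\mathbb S$-submodule of $E$. Put $M^\vee(n):=M(n)^*\otimes\sgn_n$ and
$E^\vee:=\cT(M^\vee)^{(2)}$. The Koszul pairing of $E^\vee$ with $E$ is the
perfect pairing
\begin{equation}\label{eq:koszul}
\langle t_I(\xi,\eta),t_J(x,y)\rangle
=\delta_{IJ}\,\varepsilon_I\,\xi(x)\eta(y),
\end{equation}
where the sign $\varepsilon_I$ depends only on $n$ and $I$. It is
$S_n$-invariant up to the sign character. The {\bf Koszul dual} of $\cP$ is
$\cP^!:=\cT(M^\vee)/\langle R^\perp\rangle$; see~\cite[\S7.2]{LV}. Neither the
values of the signs nor the homological degrees given to $M^\vee$ in~\cite{LV}
will matter.

\subsection{Colored relations as matrices}
Let $M_\Omega:=\bigoplus_{\omega\in\Omega}M_\omega$ be a sum of copies of $M$. For
$f\in E$ and $\al,\be\in\Omega$, define $f_{\al\be}\in\cT(M_\Omega)^{(2)}$
linearly in $f$ by
\[
t_I(x,y)_{\al\be}:=t_I(x_\al,y_\be).
\]
For a subspace $U\subseteq E$, let $\Mat(U)$ be the space of
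$\Omega\times\Omega$ matrices $A=(A^{\al\be})$ with entries in $U$. Applying
Eq.~\eqref{eq:E} to $M_\Omega$ gives
\[
\cT(M_\Omega)^{(2)}=\Mat(E),
\]
where $f_{\al\be}$ is the matrix with $f$ in position $(\al,\be)$ and zeros
elsewhere. Relabeling leaves changes neither the colors nor which vertex is the
root, so the symmetric groups act entrywise.

Identify $(M_\Omega)^\vee$ with $(M^\vee)_\Omega$ by
$\xi_\al(x_\be)=\delta_{\al\be}\,\xi(x)$. Then
$\cT((M_\Omega)^\vee)^{(2)}=\Mat(E^\vee)$, and Eq.~\eqref{eq:koszul} for
$M_\Omega$ becomes
\begin{equation}\label{eq:pair}
\langle B,f_{\al\be}\rangle=\langle B^{\al\be},f\rangle,
\qquad B\in\Mat(E^\vee),\ f\in E.
\end{equation}

\subsection{Linear, matching and total compatibilities}
The substitution $x\mapsto\sum_\omega\lambda_\omega x_\omega$ turns $r\in R$ into
$\sum_{\al,\be}\lambda_\al\lambda_\be\,r_{\al\be}$. The coefficients of this
polynomial in the $\lambda_\omega$, called {\bf quasipolarizations}
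in~\cite{GGZ}, are $r_{\al\al}$ and $r_{\al\be}+r_{\be\al}$ for $\al\neq\be$.
Distributing the terms of $r$ into two possibly empty groups, $r=r'+r''$, splits
the latter into the pair
\[
\{\,r'_{\al\be}+r''_{\be\al},\ \ r'_{\be\al}+r''_{\al\be}\,\},
\]
called a {\bf foliation}. Here are the definitions of~\cite[\S2]{GGZ} for
quadratic relations, with the convention explained in the introduction.

\begin{definition}\label{de:comp}
Let $\cP=\cT(M)/\langle R\rangle$ be quadratic.
\begin{enumerate}
\item The space $\LC(R)$ is spanned by the quasipolarizations of all $r\in R$.
\item Let $G$ be an $\mathbb S$-stable spanning set of $R$. A {\bf matching}
$\sigma$ chooses a foliation for every $r\in G$ and every pair of distinct colors,
equivariantly for the symmetric groups. The space $\MT^\sigma(R)$ is spanned by
the members of these foliations and the $r_{\al\al}$. The {\bf leveled} matching
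always takes $r''=0$, and its space is denoted by $\LMT(R)$.
\item The space $\TC(R)$ is spanned by $\MT^\sigma(R)$ and the {\bf exchange
relations} $t_{\al\be}-t_{\be\al}$, for all monomials $t$ and all colors
$\al,\be$.
\end{enumerate}
The quotients of $\cT(M_\Omega)$ by the ideals that these spaces generate are
denoted by $\cP^{\LC}_\Omega$, $\cP^{\MT^\sigma}_\Omega$, $\cP^{\LMT}_\Omega$ and
$\cP^{\TC}_\Omega$.
\end{definition}

The matrices $r_{\al\al}$ and $r_{\al\be}+r_{\be\al}$ are the elementary
symmetric matrices. Also, $r'_{\al\be}+r''_{\be\al}$ differs from $r_{\al\be}$ by
the combination $r''_{\be\al}-r''_{\al\be}$ of exchange relations, so $\TC(R)$
does not depend on $\sigma$. Hence $\LMT(R)=\Mat(R)$ and
\begin{align}
\LC(R)&=\{\text{symmetric matrices with entries in }R\},\label{eq:LC}\\
\TC(R)&=\mathrm{span}\{\,r_{\al\be},\ f_{\al\be}-f_{\be\al}\mid
 r\in R,\ f\in E,\ \al,\be\in\Omega\,\}.\label{eq:TC}
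\end{align}

\section{Koszul duality and Manin products}\label{sec:dual}

We begin with the main theorem, and then turn to the matching compatibilities and
the Manin products.

\subsection{Duality of the linear and total compatibilities}
The case of the following theorem in which $M$ is concentrated in arities $1$ and
$2$ is~\cite[Theorem~3.2]{GGZ}.

\begin{theorem}\label{thm:main}
For every nonempty finite set $\Omega$ and every quadratic operad
$\cP=\cT(M)/\langle R\rangle$ with all $M(n)$ finite-dimensional,
\[
(\cP^{\TC}_\Omega)^!=(\cP^!)^{\LC}_\Omega\quad\text{and}\quad
(\cP^{\LC}_\Omega)^!=(\cP^!)^{\TC}_\Omega.
\]
\end{theorem}

\begin{proof}
All four operads are generated by $(M^\vee)_\Omega$, so we compare their relation
spaces. Pair a matrix $B\in\Mat(E^\vee)$ with the elements in Eq.~\eqref{eq:TC}.
By Eq.~\eqref{eq:pair},
\[
\langle B,r_{\al\be}\rangle=\langle B^{\al\be},r\rangle,\qquad
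\langle B,f_{\al\be}-f_{\be\al}\rangle=\langle B^{\al\be}-B^{\be\al},f\rangle.
\]
The first expression vanishes for all $r,\al,\be$ exactly when the entries of $B$
lie in $R^\perp$. The second vanishes for all $f,\al,\be$ exactly when $B$ is
symmetric. By Eq.~\eqref{eq:LC}, this says
\[
\TC(R)^\perp=\LC(R^\perp),
\]
which is the first identity. The same argument, with the roles of $E$ and $E^\vee$
reversed, gives $\TC(R^\perp)^\perp=\LC(R^{\perp\perp})=\LC(R)$. Taking
annihilators yields $\LC(R)^\perp=\TC(R^\perp)$, which is the second.
\end{proof}

\begin{remark}
Nothing was divided by $2$, so the proof is valid for these presentations over any
field. It also covers nonsymmetric operads, on keeping only the intervals $I$ in
Eq.~\eqref{eq:E}.
\end{remark}

We now treat the restricted definition. Let $N\subseteq E$ be the
$\mathbb S$-submodule generated by the supports of the relations, so that
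$R\subseteq N$. Say that $\cP$ has {\bf full support} if $N=E$. Imposing the
exchange relations only on those supports amounts to requiring $f\in N$ in
Eq.~\eqref{eq:TC}. Denote the resulting space by $\tc(R)$ and its operad by
$\cP^{\tc}_\Omega$.

\begin{proposition}\label{prop:supp}
If $|\Omega|=1$, then $\cP^{\tc}_\Omega=\cP^{\TC}_\Omega$. If $|\Omega|\ge2$, then
\begin{enumerate}
\item $(\cP^{\tc}_\Omega)^!=(\cP^!)^{\LC}_\Omega$ if and only if $\cP$ has full
support;
\item $(\cP^{\LC}_\Omega)^!=(\cP^!)^{\tc}_\Omega$ if and only if $\cP^!$ has full
support.
\end{enumerate}
\end{proposition}

\begin{proof}
Modulo $\Mat(R)$, the spaces $\tc(R)\subseteq\TC(R)$ consist of the antisymmetric
matrices with entries in $N/R$ and in $E/R$, respectively. So in arity $n$ their
dimensions differ by $\binom{|\Omega|}{2}\dim E(n)/N(n)$. Thus they agree exactly
when $|\Omega|=1$ or $N=E$. By Theorem~\ref{thm:main}, the identity in (a) means
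$\tc(R)=\TC(R)$, and the one in (b) means $\tc(R^\perp)=\TC(R^\perp)$.
\end{proof}

\begin{example}
The associative, commutative, Lie and dendriform operads have full support. On the
other hand, let $\cP$ be free on one binary operation without symmetry, and let
$|\Omega|=2$. Then $\dim E(3)=12$ and $R=N=0$. The operad $\cP^{\tc}_\Omega$ is
free, so its dual vanishes in arity $3$. But $(\cP^!)^{\LC}_\Omega(3)$ has
dimension $4\cdot12-3\cdot12=12$, so the two operads are not even isomorphic.
\end{example}

\subsection{Duality of matching compatibilities}
In this subsection, the basis $X$ is assumed to be permuted up to sign by the
symmetric groups. Such a basis always exists for unary and binary generators. The
monomials of $E^\vee$ are formed from the dual basis, and are indexed in the same
way as those of $E$.

Call a matching {\bf uniform} if each pair $\{\al,\be\}$ of distinct colors has a
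set $J_{\{\al,\be\}}$ of monomials such that, for every $r\in G$, the chosen
foliation is obtained by taking for $r''$ the part of $r$ supported on
$J_{\{\al,\be\}}$. The leveled matching is uniform. So is every matching when the
members of $G$ have disjoint supports, as do the usual associative and dendriform
relations.

\begin{proposition}\label{prop:match}
Let $\cP=\cT(M)/\langle R\rangle$ be quadratic.
\begin{enumerate}
\item We have $(\cP^{\LMT}_\Omega)^!=(\cP^!)^{\LMT}_\Omega$. If the presentation
of $\cP$ is self-dual, so is that of $\cP^{\LMT}_\Omega$.
\item For each uniform matching $\sigma$ of $\cP$, there is a uniform matching
$\tau$ of $\cP^!$ with
$(\cP^{\MT^\sigma}_\Omega)^!=(\cP^!)^{\MT^\tau}_\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Eq.~\eqref{eq:pair} gives $\Mat(R)^\perp=\Mat(R^\perp)$. An isomorphism
$M\to M^\vee$ carrying $R$ onto $R^\perp$, applied in each color, carries
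$\Mat(R)$ onto $\Mat(R^\perp)$.

(b) On both $\Mat(E)$ and $\Mat(E^\vee)$, let $\theta$ be the linear involution
that swaps $t_{\al\be}$ with $t_{\be\al}$ for $t\in J_{\{\al,\be\}}$ and fixes the
other colored monomials. It preserves the pairing, and
$\MT^\sigma(R)=\theta\,\Mat(R)$. Therefore
$\MT^\sigma(R)^\perp=\theta\,\Mat(R^\perp)$. It remains to see that the foliations
$\{\theta(s_{\al\be}),\theta(s_{\be\al})\}$ are equivariant when $s$ runs over a
suitable spanning set of $R^\perp$.

Take the nonzero $s\in R^\perp$ whose support is minimal under inclusion. They
form an $\mathbb S$-stable set. They span $R^\perp$, since the support of any
nonzero element can be shrunk by subtracting one of them. The space
$\theta\,\Mat(R^\perp)$ is $\mathbb S$-stable, being the annihilator of a
submodule. So for a permutation $\rho$ and $\al\ne\be$,
\[
\theta(s_{\al\be})\cdot\rho=\theta(u_{\al\be}+v_{\be\al})
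\quad\text{for some }u,v\in R^\perp.
\]
On the left, each term of $s\cdot\rho$ appears with exactly one coloring. Hence
$u$ and $v$ have disjoint supports and $u+v=s\cdot\rho$. Minimality forces $u=0$
or $v=0$. Thus $\rho$ sends the two members of the foliation for $s$ to the two
members of the foliation for $s\cdot\rho$.
\end{proof}

Part (a) contains~\cite[Theorem~3.4(b)]{GGZ}. Parts (a) and (c) of that theorem
assert the duality, and the preservation of self-duality, for all matchings.
Neither holds in that generality.

\begin{example}\label{ex:fail}
Let $\Omega=\{1,2\}$. The relations of the commutative operad $\com$ are the
differences of the monomials $a=(xy)z$, $b=(yz)x$ and $c=(zx)y$. For $a-b$ choose
the foliation $\{a_{12}-b_{21},\,a_{21}-b_{12}\}$, and likewise for the other
differences. This is a matching $\sigma$. In its operad,
$a_{12}=b_{21}=c_{12}=a_{21}$, and similarly for $b$ and $c$. Hence
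$\com^{\MT^\sigma}_\Omega=\com^{\TC}_\Omega$. By Theorem~\ref{thm:main} the dual
is $\lie^{\LC}_\Omega$, whose relation space has dimension $3$. But any matching
operad of $\lie$ has at least four independent relations, namely two monochromatic
Jacobi identities and the two members of a foliation. So none is isomorphic to
this dual.

Next consider the self-dual Poisson operad. Its associativity, Leibniz and Jacobi
relations span spaces of dimensions $2$, $3$ and $1$, on disjoint sets of
monomials. Use the above foliations for associativity and the leveled ones for the
rest. The relation space has dimension $9+4\cdot3+4\cdot1=25$ in a space of
dimension $48$, and its annihilator has dimension $23$. So this matching operad is
not self-dual.
\end{example}

\subsection{Manin products}
Let $\cP$ and $\cQ$ be binary quadratic operads generated by $M$ and $M'$. Their
{\bf white product} $\cQ\circ\cP$ is the quadratic operad on $M'\otimes M$ whose
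relation space is the kernel of the natural map
$\cT(M'\otimes M)(3)\to\cQ(3)\otimes\cP(3)$. The {\bf black product} satisfies
$(\cQ\circ\cP)^!\cong\cQ^!\bullet\cP^!$; see~\cite{GK,Val}. We recover the
formulas of~\cite{St} and~\cite[\S3.3]{GGZ}.

\begin{corollary}\label{cor:manin}
Every binary quadratic operad $\cP$ satisfies
\[
\cP^{\TC}_\Omega\cong\com^{\TC}_\Omega\circ\cP,\qquad
\cP^{\LC}_\Omega\cong\lie^{\LC}_\Omega\bullet\cP,\qquad
\com^{\LMT}_\Omega\circ\cP\cong\cP^{\LMT}_\Omega\cong
\lie^{\LMT}_\Omega\bullet\cP.
\]
\end{corollary}

\begin{proof}
Put $W:=\bfk\Omega$, so that $W\otimes M=M_\Omega$ and
$\Mat(E)=W^{\otimes2}\otimes E$. The three monomials of $\com$ coincide in the
one-dimensional space $\com(3)$. So for $\cQ=\com^{\LMT}_\Omega$ or
$\com^{\TC}_\Omega$ we have $\cQ(3)=W^{\otimes2}/K$, where $K$ is respectively
zero or the span of the tensors $\al\otimes\be-\be\otimes\al$. The map defining
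$\cQ\circ\cP$ is then the projection
\[
W^{\otimes2}\otimes E\longrightarrow(W^{\otimes2}/K)\otimes(E/R).
\]
Its kernel $W^{\otimes2}\otimes R+K\otimes E$ is respectively $\LMT(R)$ or
$\TC(R)$. This proves the two white product formulas. Apply them to $\cP^!$ and
dualize, using Theorem~\ref{thm:main}, Proposition~\ref{prop:match}(a) and
$\com^!=\lie$, to obtain the other two.
\end{proof}

\end{document}
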